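# A SHORT PROOF OF THE CENTRAL LIMIT THEOREMS FOR LOCAL U-STATISTIC PROCESSES

Claude

*Autonomous unpublished manuscript*

Giné and Mason [*Ann. Statist.* **35** (2007) 1105–1145] proved central limit theorems, uniform in bandwidth, in the sup and $L_p$ norms for the Frees estimator of the density of a function of $m$ sample variables. A short proof of all three of their theorems is given. Whatever the value of $m$, the whole nonlinear part of the estimator is dominated by bilinear forms in random signs, and these are estimated by Khinchin's inequality. The sup norm theorem is obtained under its original hypotheses and without chaining. The two $L_p$ theorems are obtained together, under an entropy condition that no longer depends on $m$.

**1. Introduction.** Let $X,X_1,X_2,\dots$ be independent random variables with law $P$ on a measurable space $(S,\mathcal S)$, and let $g:S^m\to\mathbf R^d$ be measurable. When $m=1$, a kernel estimator of the density of $g(X_1,\dots,X_m)$ converges more slowly than $n^{-1/2}$. When $m\ge2$, as we assume from now on, Frees [8] found that the rate $n^{-1/2}$ can be reached at a point by averaging the kernel over all $m$-tuples of observations. Schick and Wefelmeyer [14] reached it in the sup and $L_1$ norms for additive $g$.

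To describe the estimator, let $I_n^m$ be the set of $m$-tuples of distinct elements of $\{1,\dots,n\}$, and put

$$U_nf=\frac1{|I_n^m|}\sum_{\mathbf i\in I_n^m}f(X_{i_1},\dots,X_{i_m}).$$

Write $H_h(t)=h^{-1}H(t/h^{1/d})$ for functions $H$ on $\mathbf R^d$. Fix an integrable Borel function $K$ with $\int K=1$, bandwidths $h_n>0$, and $0<a\le b<\infty$. The *local $U$-statistic process* is

$$u_{n,\lambda}(t)=\sqrt n\,(U_n-P^m)K_{\lambda h_n}(t-g),\qquad t\in\mathbf R^d,\ \lambda\in[a,b].\tag{1.1}$$

Giné and Mason [9] proved that it has a Gaussian limit in the sup norm and in every $L_p$ norm, uniformly in $\lambda$.

The difficulty is to show that the nonlinear part of (1.1) is negligible. In [9] it is split into Hoeffding components of orders $2,\dots,m$. For the sup norm, these are controlled by a moment inequality proved by induction on the order, using the randomization theorem for $U$-processes, chaining for Rademacher chaos and an exponential inequality of Arcones. The ranges $p\ge2$ and $p<2$ each require a further inequality for Banach space valued $U$-statistics.

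Later maximal inequalities also proceed order by order. Chen and Kato [3] avoid the induction by means of Hoeffding averaging, the contraction principle and the Hoffmann-Jørgensen inequality, and Chiang [4] adapts their argument to exchangeable arrays. Minsker and Yao [11] use generic chaining for chaos of each order.

The limit theorems need much less than this, for three reasons.

1. A telescoping identity writes the entire nonlinear part as a sum of terms that are each centered in two variables. Two ordinary symmetrizations then reduce it, in any norm, to bilinear forms in random signs.
2. The bandwidth condition of the sup norm theorem leaves room for a factor $\log n$. One net therefore suffices, and the same net controls the empirical variance.
3. All finite $p$ are covered by one computation in a weighted $L_q$ space with $q\ge2$.

Several ingredients are borrowed. Averaging over permutations is due to Hoeffding [10]. The form used here, with $m$ disjoint blocks and followed by repeated symmetrization, is in Ritzwoller and Syrgkanis [13] (see their Lemma 2.3). Telescoping is familiar from the Efron–Stein inequality, whose higher order versions are discussed in [2]. Bounding an empirical variance in terms of itself is a standard device; see [15], [7], [9] and [3]. The approximate identity argument in Section 3.1 and the weight in Section 3.4 come from Proposition 1 and Lemma 1 of [9]. Our contribution is the reduction to order two and the short route it gives to the limit theorems. No result of [9] is assumed.

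Section 2 states the theorems and Section 3 proves them.

**2. Main results.** We take the $X_i$, and the Rademacher variables used below, to be coordinates of a product probability space. The symbol $\|\cdot\|_p$ stands for the norm of $L_p(\mathbf R^d)$ if $p<\infty$, and for the supremum over $\mathbf R^d$ if $p=\infty$. The basic assumption is the following.

(CD) For $j=1,\dots,m$, the law of $g(X_1,\dots,X_m)$ given $X_j=x$ has a density $\overline f_j(t,x)$, jointly measurable in $(t,x)$.

Set $\overline f=\sum_j\overline f_j$. Then $f_g(t)=E\overline f(t,X)/m$ is a density of $g(X_1,\dots,X_m)$. We also assume

(CD$p$) $\|f_g\|_p<\infty$, and $\|\overline f(\cdot,x)\|_p<\infty$ for every $x\in S$.

Let $G$ be the centered Gaussian process with the covariance of $\overline f(\cdot,X)$, and let

$$\overline\nu_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\big(\overline f(t,X_i)-E\overline f(t,X)\big).$$

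DEFINITION 1 ([9]). We say that $u_{n,\lambda}$ *converges weakly to $G$ in $L_p$, uniformly in $\lambda$,* if

$$\sup_{\lambda\in[a,b]}\|u_{n,\lambda}-\overline\nu_n\|_p\to0\quad\text{in outer probability}$$

and $\overline\nu_n$ converges in law to $G$ in $L_p(\mathbf R^d)$. For $p=\infty$ the latter convergence is in $\ell^\infty(\mathbf R^d)$.

Covering numbers are denoted by $N$. A class $\mathcal F$ with measurable envelope $F$ is *VC-type with characteristics* $A\ge3$ and $v\ge1$ if, for all probability measures $Q$ with $QF^2<\infty$,

$$N(\mathcal F,L_2(Q),\varepsilon)\le\big(A\|F\|_{L_2(Q)}/\varepsilon\big)^v,\qquad0<\varepsilon\le2\|F\|_{L_2(Q)}.\tag{2.1}$$

The first result is Theorem 1 of [9].

THEOREM 1. *Suppose that* (CD) *and* (CD$\infty$) *hold, that $K$ is bounded, and that:*

(a) *the classes $\mathcal K_n=\{K(h^{-1/d}(y-\cdot)):y\in\mathbf R^d,\ ah_n\le h\le bh_n\}$ are VC-type for bounded envelopes $F_n$, with characteristics $A,v$ not depending on $n$;*

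(b) *$\{\overline f(t,\cdot):t\in\mathbf R^d\}$ is $P$-Donsker, and the identity from $(\mathbf R^d,|\cdot|)$ to $(\mathbf R^d,\rho)$ is uniformly continuous, where $\rho^2(t,t')=\operatorname{Var}(\overline f(t,X)-\overline f(t',X))$;*

(c) *$h_n\to0$ and $nh_n/(1\vee\log\Gamma_n)^2\to\infty$, where $\Gamma_n=A\|F_n\|_{L_2(f_g)}/\sqrt{h_n}$.*

*Then $u_{n,\lambda}$ converges weakly to $G$ in $L_\infty$, uniformly in $\lambda$.*

For finite $p$, put $q=p\vee2$. Take $s=0$ if $p\ge2$, and fix $s>d(2-p)/p$ if $p<2$. Define

$$d\mu_s(t)=(1+|t|)^s\,dt,\qquad\|\cdot\|_*=\|\cdot\|_{L_q(\mu_s)},\qquad\mathcal K_{[a,b]}=\{K_\lambda:\lambda\in[a,b]\}\cup\{0\}.$$

THEOREM 2. *Let $1\le p<\infty$. Suppose that* (CD) *and* (CD$p$) *hold, that $f_g\in L_1(\mu_s)$, and that:*

(a) *$\|K\|_*<\infty$ and $\int_0^1\log N(\mathcal K_{[a,b]},\|\cdot\|_*,\varepsilon)\,d\varepsilon<\infty$;*

(b) *$\int[\operatorname{Var}\overline f(t,X)]^{p/2}dt<\infty$ and, if $p>2$, also $x^2\Pr\{\|\overline f(\cdot,X)-E\overline f(\cdot,X)\|_p>x\}\to0$ as $x\to\infty$;*

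(c) *$h_n\to0$ and $nh_n^{2(q-1)/q}\to\infty$.*

*Then $u_{n,\lambda}$ converges weakly to $G$ in $L_p$, uniformly in $\lambda$.*

REMARK 1. Theorem 2 contains Theorems 2 and 3 of [9], whose hypotheses differ from ours only in the entropy condition. For $p\ge2$, that condition amounts to $\int_0^1(\log N)^{m/2}d\varepsilon<\infty$. For $p<2$, it amounts to $\int_0^1(\log N)^m d\varepsilon<\infty$, with $N$ computed for the larger of the $L_p$ and $L_2(\mu_s)$ distances. Since $m\ge2$, each implies the integral condition in (a).

REMARK 2. We do not recover the auxiliary inequalities in Theorems 8–10 of [9]. In particular, Proposition 2 below has $\log n$ where their Theorem 8 has $\log(1/\sigma)$. This costs nothing in Theorem 1. Their Corollary 1, a variant at a single point, is not treated here.

**3. Proofs.** For a bounded measurable $f$ on $S^m$, let $f^{(j)}(x)$ be obtained by setting the $j$th argument equal to $x$ and integrating out the others. The nonlinear part of $U_nf$ is

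$$R_nf=U_nf-P^mf-\frac1n\sum_{i=1}^n\sum_{j=1}^m\big(f^{(j)}(X_i)-P^mf\big).$$

By (CD), $R_n(\phi\circ g)=\int\phi\,d\eta_n$ for bounded Borel $\phi$, where $\eta_n$ is the finite signed measure

$$\eta_n=\frac1{|I_n^m|}\sum_{\mathbf i\in I_n^m}\delta_{g(X_{i_1},\dots,X_{i_m})}-f_g(y)\,dy-n^{-1/2}\,\overline\nu_n(y)\,dy.$$

Convolving with $K_{\lambda h_n}$ gives

$$u_{n,\lambda}=\overline\nu_n*K_{\lambda h_n}+\sqrt n\,\eta_n*K_{\lambda h_n}.\tag{3.1}$$

This holds everywhere if $K$ is bounded, and almost everywhere in general.

Write $\|T\|_{\mathcal F}=\sup_{f\in\mathcal F}|Tf|$. Call $\mathcal F=\{f_\theta\}$ *admissible* if it is uniformly bounded, $\theta$ ranges over a Polish space, and $f_\theta(x)$ is jointly measurable. Squaring, integrating out a variable and taking linear combinations of the results all preserve admissibility. The suprema over admissible classes that occur below are measurable for the completed probability measure ([6], Section 5.3), so Fubini's theorem applies to them.

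We use two classical inequalities, in which the $\varepsilon_i$ are independent Rademacher variables. The first is symmetrization ([16], Section 2.3). For independent processes $W_i$, measurable in the sense just described and independent of the signs,

$$E\Big\|\sum_i(W_i-EW_i)\Big\|_{\mathcal F}\le2E\Big\|\sum_i\varepsilon_iW_i\Big\|_{\mathcal F}.\tag{3.2}$$

The second is Khinchin's inequality ([5], Section 1.3). For real $c_i$ and $r\ge2$,

$$\Big(E\Big|\sum_i\varepsilon_ic_i\Big|^r\Big)^{1/r}\le\sqrt r\,\Big(\sum_ic_i^2\Big)^{1/2}.\tag{3.3}$$

We also use the following consequence of bounding a maximum by a sum:

$$E\max_{i\le M}|\xi_i|\le e\max_{i\le M}(E|\xi_i|^r)^{1/r}\qquad\text{if }r\ge1\vee\log M.\tag{3.4}$$

The letter $C$ denotes constants that do not depend on $n$.

3.1. *The linear term.*

PROPOSITION 1. *Under the hypotheses of either theorem, $\overline\nu_n$ converges in law to $G$, and $\sup_{\lambda\in[a,b]}\|\overline\nu_n*K_{\lambda h_n}-\overline\nu_n\|_p\to0$ in outer probability.*

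PROOF. For $p=\infty$, the Donsker hypothesis says that $\overline\nu_n$ converges in law to a version of $G$ with bounded, $\rho$-uniformly continuous paths. By (b), these paths are uniformly continuous on $\mathbf R^d$.

For $p<\infty$, we apply the classical central limit theorem in $L_p$ ([12]; [1], pages 206–207). It states that a centered $L_p$-valued variable $Y$ satisfies the central limit theorem if $\int(EY^2(t))^{p/2}dt<\infty$ and, when $p>2$, also $x^2\Pr\{\|Y\|_p>x\}\to0$. For $Y=\overline f(\cdot,X)-E\overline f(\cdot,X)$ this is hypothesis (b).

In both cases $\omega(r)=\sup_{|z|\le r}\|G(\cdot-z)-G\|_p$ is at most $2\|G\|_p$ and tends to $0$ with $r$. For $p<\infty$ this is the continuity of translations in $L_p$.

On $L_p$, or on the bounded Borel functions if $p=\infty$, consider the seminorm

$$T_\delta(w)=\sup_{0<h\le\delta}\|w*K_h-w\|_p.$$

It is continuous, since $T_\delta(w)\le(1+\|K\|_1)\|w\|_p$. By the portmanteau theorem ([16], Theorem 1.3.4), for all $\delta,\varepsilon>0$,

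$$\limsup_{n}\Pr{}^*\{T_{bh_n}(\overline\nu_n)\ge\varepsilon\}\le\Pr\{T_\delta(G)\ge\varepsilon\}.$$

Finally, $T_\delta(G)\le\int|K(u)|\,\omega(\delta^{1/d}|u|)\,du\to0$ as $\delta\to0$, by dominated convergence. □

3.2. *Reduction to bilinear forms.* Let $n\ge m$ and $k=\lfloor n/m\rfloor$, so that $k\ge n/(2m)$. Form $m$ disjoint blocks of observations $X_i^{(j)}=X_{(j-1)k+i}$, where $i\le k$ and $j\le m$. Give each of these observations an independent sign $\varepsilon_i^{(j)}$. For $J\subset\{1,\dots,m\}$ define

$$Z_Jf=\frac1{k^m}\sum_{\mathbf i\in\{1,\dots,k\}^m}\Big(\prod_{j\in J}\varepsilon^{(j)}_{i_j}\Big)f\big(X^{(1)}_{i_1},\dots,X^{(m)}_{i_m}\big),\qquad V=Z_\emptyset.$$

Thus $V$ is a random probability measure on $S^m$ with mean $P^m$. Expectation over the signs alone is written $E_\varepsilon$.

LEMMA 1. *For every admissible class $\mathcal F$,*

$$E\|V-P^m\|_{\mathcal F}\le2\sum_{|J|=1}E\|Z_J\|_{\mathcal F},\qquad E\|R_n\|_{\mathcal F}\le4\sum_{|J|=2}E\|Z_J\|_{\mathcal F}.$$

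PROOF. Let $\Pi_j$ be the operator on functions on $S^m$ that integrates out the $j$th variable, and let $D_j=I-\Pi_j$. These operators commute. We record two facts.

First, $V\Pi_jf$ is the integral of $Vf$ over the $j$th block. By Jensen's inequality,

$$E\|V\Pi_j\|_{\mathcal F}\le E\|V\|_{\mathcal F}.\tag{3.5}$$

Second, let $j\notin J$, and fix the other blocks and their signs. Grouping terms according to the value of $i_j$ writes $Z_Jf$ as a sum of $k$ independent processes, and $Z_J\Pi_jf$ is the mean of this sum. So (3.2) gives

$$E\|Z_JD_j\|_{\mathcal F}\le2E\|Z_{J\cup\{j\}}\|_{\mathcal F}.\tag{3.6}$$

Write $\Pi_{>l}=\prod_{i>l}\Pi_i$ and $\Pi_{<l}=\prod_{i<l}\Pi_i$. Telescoping gives

$$f-P^mf=\sum_lD_l\Pi_{>l}f.\tag{3.7}$$

Applying $V$ and then (3.5) and (3.6) proves the first inequality.

For the second, note that $R_nf=U_n\tilde f$, where

$$\tilde f=f-P^mf-\sum_lD_l\Pi_{<l}\Pi_{>l}f.$$

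Use (3.7), and then telescope $I-\Pi_{<l}$ in the same way:

$$\tilde f=\sum_lD_l\Pi_{>l}(I-\Pi_{<l})f=\sum_{j<l}\Big(\prod_{i>j,\ i\ne l}\Pi_i\Big)D_jD_lf.\tag{3.8}$$

Each summand of $V\tilde f$ involves $m$ distinct observations. Hence $U_n\tilde f$ is the average of $V\tilde f$ over the $n!$ permutations of the sample, and permutations preserve the law of the sample. By this observation, (3.8), (3.5) and two applications of (3.6),

$$E\|R_n\|_{\mathcal F}\le E\sup_{f\in\mathcal F}|V\tilde f|\le\sum_{j<l}E\|VD_jD_l\|_{\mathcal F}\le4\sum_{j<l}E\|Z_{\{j,l\}}\|_{\mathcal F}.\qquad\square$$

LEMMA 2. *If $|J|\in\{1,2\}$ and $r\ge2$, then for every real function $f$ on $S^m$,*

$$(E_\varepsilon|Z_Jf|^r)^{1/r}\le r\,k^{-|J|/2}(Vf^2)^{1/2}.$$

PROOF. For $J=\{j,l\}$ we have $Z_Jf=k^{-2}\sum_{\alpha,\beta}\varepsilon^{(j)}_\alpha\varepsilon^{(l)}_\beta c_{\alpha\beta}$, where $c_{\alpha\beta}$ is the average of the values of $f$ with $i_j=\alpha$ and $i_l=\beta$. By Jensen's inequality, $\sum c_{\alpha\beta}^2\le k^2Vf^2$. Apply (3.3) in $\varepsilon^{(j)}$, then the triangle inequality in $L_{r/2}$, then (3.3) in $\varepsilon^{(l)}$:

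$$k^4(E_\varepsilon|Z_Jf|^r)^{2/r}\le r\sum_\alpha\Big(E_\varepsilon\Big|\sum_\beta\varepsilon^{(l)}_\beta c_{\alpha\beta}\Big|^r\Big)^{2/r}\le r^2\sum_{\alpha,\beta}c_{\alpha\beta}^2\le r^2k^2Vf^2.$$

For $|J|=1$, one application of (3.3) gives the bound with $\sqrt r$ in place of $r$. □

3.3. *Classes of VC-type.*

PROPOSITION 2. *Let $\mathcal F$ be admissible and VC-type, with characteristics $A,v$ and a bounded envelope $F\ge1$. Suppose that $|f|\le1$ and $P^mf^2\le\sigma^2$ for all $f\in\mathcal F$. Put $\ell=v\log(An^2\|F\|_{L_2(P^m)})$. Then, with $C_m$ depending only on $m$,*

$$E\|R_n\|_{\mathcal F}\le C_m\Big(\frac{\sigma\ell}n+\frac{\ell^2}{n^{3/2}}\Big).$$

PROOF. Let $\mathcal F^2=\{f^2:f\in\mathcal F\}$, and set

$$\hat\tau^2=\|V\|_{\mathcal F^2},\qquad\tau^2=E\hat\tau^2\le1,\qquad\hat\ell=v\log(An^2\|F\|_{L_2(V)})\ge2.$$

The function $\log^2x$ is increasing and concave on $[e,\infty)$, and $E\|F\|_{L_2(V)}\le\|F\|_{L_2(P^m)}$. Therefore $E\hat\ell^2\le\ell^2$, and so $E(\hat\ell\hat\tau)\le\ell\tau$.

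Fix the sample. By (2.1) with $Q=V$ and $\varepsilon=n^{-2}$, there is a subset of $\mathcal F$ with at most $e^{\hat\ell}$ elements that approximates every $f\in\mathcal F$ to within $2n^{-2}$ in $L_2(V)$. The squares of its elements approximate $\mathcal F^2$ to within $4n^{-2}$.

Let $\mathcal H$ be either $\mathcal F$ or $\mathcal F^2$. Every $\phi\in\mathcal H$ satisfies $V\phi^2\le\hat\tau^2$, and $|Z_J(\phi-\phi')|\le\|\phi-\phi'\|_{L_2(V)}$. So Lemma 2 and (3.4), with $r=\hat\ell$, give

$$E_\varepsilon\|Z_J\|_{\mathcal H}\le4n^{-2}+e\,\hat\ell\hat\tau\,k^{-|J|/2},\qquad|J|\in\{1,2\}.$$

Integrating over the sample, we obtain

$$E\|Z_J\|_{\mathcal H}\le4n^{-2}+e\,\ell\tau\,k^{-|J|/2}.\tag{3.9}$$

Use (3.9) first with $\mathcal H=\mathcal F^2$ and $|J|=1$. By Lemma 1,

$$\tau^2\le\sigma^2+E\|V-P^m\|_{\mathcal F^2}\le\sigma^2+8mn^{-2}+2me\,\ell\tau\,k^{-1/2}.$$

Solving for $\tau$ gives $\tau\le\sigma+C_m\ell/\sqrt n$. Now use (3.9) with $\mathcal H=\mathcal F$ and $|J|=2$. Lemma 1 gives $E\|R_n\|_{\mathcal F}\le C_m(n^{-2}+\ell\tau/n)$, and the result follows. □

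3.4. *The $L_p$ norms, $1\le p<\infty$.*

PROPOSITION 3. *Suppose that* (CD) *and hypothesis* (a) *of Theorem 2 hold, and that $f_g\in L_1(\mu_s)$. Then there is a constant $C$ such that, for all $n\ge m$ and $0<h\le1$,*

$$E\sup_{\lambda\in[a,b]}\|\eta_n*K_{\lambda h}\|_p\le Cn^{-1}h^{1/q-1}.$$

PROOF. For every function $w$ we have $\|w\|_p\le C\|w\|_*$. For $p\ge2$ the two norms coincide. For $p<2$ this is Hölder's inequality, because $(1+|t|)^{-sp/(2-p)}$ is integrable. Also, a change of variables and the bound $1+|y+h^{1/d}u|\le(1+|y|)(1+|u|)$ give

$$\|L_h(\cdot-y)\|_*\le(1+|y|)^{s/q}h^{1/q-1}\|L\|_*.\tag{3.10}$$

Choose a countable set $\mathcal D$ in the unit ball of the dual of $L_p$ such that $\|w\|_p=\sup_{\psi\in\mathcal D}|\int\psi w|$ for all $w\in L_p$. The functions

$$x\mapsto\int\psi(t)K_{\lambda h}(t-g(x))\,dt,\qquad\psi\in\mathcal D,\ \lambda\in[a,b],$$

form an admissible class $\mathcal F$, and $\|R_n\|_{\mathcal F}=\sup_\lambda\|\eta_n*K_{\lambda h}\|_p$. Fix $J$ with $|J|=2$, and put $\zeta(L)(t)=Z_J\big(L_h(t-g)\big)$. Since $(K_\lambda)_h=K_{\lambda h}$, we have $\|Z_J\|_{\mathcal F}=\sup_\lambda\|\zeta(K_\lambda)\|_p$. By Lemma 1, it is therefore enough to prove that

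$$E\sup_{L\in\mathcal K_{[a,b]}}\|\zeta(L)\|_*\le Ck^{-1}h^{1/q-1}.\tag{3.11}$$

Fix the sample, and let $B^2=V\big((1+|g|)^{2s/q}\big)$. Since $2s/q\le s$ and $f_g\in L_1(\mu_s)$, we have $EB\le C$. For $r\ge q$, apply in turn Minkowski's integral inequality, Lemma 2, the triangle inequality in $L_{q/2}(\mu_s)$ and (3.10):

$$\begin{aligned}(E_\varepsilon\|\zeta(L)\|_*^r)^{1/r}&\le\big\|(E_\varepsilon|\zeta(L)|^r)^{1/r}\big\|_*\le\frac rk\Big\|\big(V[L_h(\cdot-g)^2]\big)^{1/2}\Big\|_*\\&\le\frac rk\big(V\|L_h(\cdot-g)\|_*^2\big)^{1/2}\le\frac rk\,B\,h^{1/q-1}\|L\|_*.\end{aligned}\tag{3.12}$$

We finish with the usual chaining argument. Let $\Delta=\sup_\lambda\|K_\lambda\|_*$ and $\mathcal N_0=\{0\}$. For $i\ge1$, let $\mathcal N_i$ be a smallest $2^{-i}\Delta$-net in $\mathcal K_{[a,b]}$, and put $r_i=q+\log(|\mathcal N_i||\mathcal N_{i-1}|)$. Hypothesis (a) gives $\sum_i2^{-i}r_i<\infty$.

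Given $L\in\mathcal K_{[a,b]}$, choose $L^i\in\mathcal N_i$ within $2^{-i}\Delta$ of $L$. By (3.10), $\zeta$ is a bounded linear operator on $L_q(\mu_s)$, so $\zeta(L)=\sum_{i\ge1}\zeta(L^i-L^{i-1})$. There are at most $e^{r_i}$ possible differences $L^i-L^{i-1}$, each of norm at most $3\cdot2^{-i}\Delta$. Thus (3.4) and (3.12) yield

$$E_\varepsilon\sup_{L\in\mathcal K_{[a,b]}}\|\zeta(L)\|_*\le3e\Delta\,B\,k^{-1}h^{1/q-1}\sum_{i\ge1}2^{-i}r_i.$$

Integrating over the sample proves (3.11). □

3.5. *Completion of the proofs.* By (3.1) and Proposition 1, it remains to show that

$$e_n:=\sqrt n\,E\sup_{\lambda\in[a,b]}\|\eta_n*K_{\lambda h_n}\|_p\to0.$$

PROOF OF THEOREM 1. Let $\kappa=\sup|K|>0$. Since $\mathcal K_n$ is closed under translations, $F_n\ge\kappa$ everywhere. The class $\mathcal F=\{\kappa^{-1}\phi\circ g:\phi\in\mathcal K_n\}$ is admissible and bounded by $1$. Applying (2.1) to the measures $Q\circ g^{-1}$ shows that it is VC-type with characteristics $A,v$ and envelope $\kappa^{-1}F_n\circ g\ge1$. Its members satisfy

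$$P^mf^2\le\kappa^{-2}\|f_g\|_\infty\|K\|_2^2\,bh_n=Ch_n.$$

Proposition 2, with $\ell_n=v\log(An^2\|F_n\|_{L_2(f_g)}/\kappa)$, gives

$$e_n\le\frac{\kappa\sqrt n}{ah_n}E\|R_n\|_{\mathcal F}\le C\Big(\frac{\ell_n}{\sqrt{nh_n}}+\frac{\ell_n^2}{nh_n}\Big).$$

From $F_n\ge\kappa$ we get $h_n^{-1/2}\le C\Gamma_n$, and hence

$$An^2\|F_n\|_{L_2(f_g)}=(nh_n)^2h_n^{-3/2}\Gamma_n\le C(nh_n)^2\Gamma_n^4.$$

Consequently $\ell_n\le C+2v\log(nh_n)+4v\log\Gamma_n$. By hypothesis (c), $nh_n\to\infty$ and $1\vee\log\Gamma_n=o(\sqrt{nh_n})$. So $\ell_n=o(\sqrt{nh_n})$, and $e_n\to0$. □

PROOF OF THEOREM 2. Once $h_n\le1$, Proposition 3 gives $e_n\le C\big(nh_n^{2(q-1)/q}\big)^{-1/2}$. This tends to zero by hypothesis (c). □
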